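\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{A bound on the penguin shift in $B^0(t)\to\pi^+\pi^-$
that allows for new physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The U-spin bound on the penguin shift $\theta$ in $B^0(t)\to\pi^+\pi^-$
assumes Standard Model amplitudes and exact symmetry. We relax both
assumptions. Consider new physics of arbitrary strength and CP phases whose
$b\to d$ and $b\to s$ couplings have a common ratio $\rho$. We show that
$B^0\to\pi^+\pi^-$ and $B_s\to K^+K^-$ remain related if and only if $\rho$
lies on the circle through $V_{ud}/V_{us}$, $V_{cd}/V_{cs}$ and
$V_{td}/V_{ts}$. The known bound belongs to the second point. The third gives
the sharp bound $|\sin(\theta-\beta_s)|\le|V_{td}/V_{ts}|\sqrt R$, where $R$ is
the ratio of the charge-averaged rates. At the measured $R$ this is tighter than
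the known bound. It also holds for isospin-violating new physics, which biases
the isospin analysis. With time-dependent data the same relation gives a closed
formula for $\alpha$ that needs no measured mixing phase. Both results are
extended to broken U-spin.
\end{abstract}
\maketitle

{\bf 1.} The time-dependent CP asymmetry in $B^0\to\pi^+\pi^-$ measures
$\alpha+\theta$, where $\theta$ is a shift caused by penguin amplitudes. The
isospin construction of Gronau and London \cite{GL} determines this shift, and
its last missing observable has recently been measured \cite{Belle}. From
charge-averaged rates alone, isospin gives upper bounds on $|\theta|$
\cite{GQ,Charles,GLSS}.

A second group of methods uses U-spin. Pirjol \cite{Pirjol} bounded $\theta$
with the rate for $B_s\to K^+K^-$, keeping all decay topologies. Fleischer
\cite{Fleischer} showed that the CP asymmetries of the two decays determine
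$\gamma$. This method has been extended to include U-spin breaking
\cite{CFMS,LHCb14}, and a recent analysis gives $\gamma=(65^{+11}_{-7})^\circ$
\cite{FJV}. All these results assume Standard Model (SM) decay amplitudes.

The SM with exact U-spin predicts $-1$ for the ratio of the CP-violating rate
differences in the two decays. The measured ratio is $-2.8\pm0.5$ \cite{NSV}.
U-spin breaking of ordinary size can explain this. However, Nir, Savoray and
Viernik \cite{NSV} showed that a new flavor-universal phase imitates such
breaking, so that it also enters the standard U-spin analysis. The isospin
analysis in turn can be biased by new physics with $\Delta I=3/2$ \cite{BBLS}.

In this note we derive a bound on $\theta$, and a determination of $\alpha$,
from which such new physics cancels. We also find all the flavor structures for
which a cancellation is possible. Several ingredients are known in the SM. The
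step from a triangle relation to a bound is that of \cite{GQ,Charles}. Fleischer
and Mannel \cite{FM} used the side $R_t$ of the unitarity triangle to rescale a
$b\to s$ penguin. Charles \cite{Charles} gave the exact relation between the
penguin modulus and $\theta$. Buras and Fleischer \cite{BF} eliminated the
penguin by means of a second time-dependent decay. To our knowledge the
classification below, the validity of the results beyond the SM, and the two
inequalities for broken U-spin are new.

\vspace{5mm}
{\bf 2.} Let $A_d$ and $A_s$ be the amplitudes for $B^0\to\pi^+\pi^-$ and
$B_s\to K^+K^-$, with phase space removed, and let $\bar A_q$ be their CP
conjugates. We define
\begin{equation}
\Gamma_q=\frac{|A_q|^2+|\bar A_q|^2}{2},\quad
a_q=\frac{|A_q|^2-|\bar A_q|^2}{2\Gamma_q},\quad
D_q=\sqrt{1-a_q^2},\quad R=\frac{\Gamma_s}{\Gamma_d}.
\end{equation}
We write $\lambda_i^q=V_{ib}^*V_{iq}$ and $\lambda'=|V_{us}/V_{ud}|$, and choose
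quark phases such that $\gamma=\arg\lambda_u^d$. The shift is given by
$2\theta=\arg(e^{2i\gamma}\bar A_d/A_d)$. We will often use the identity
\begin{equation}\label{id}
|A_q-e^{i\chi}\bar A_q|^2=
2\Gamma_q\left[1-D_q\cos\left(\chi+\arg(\bar A_q/A_q)\right)\right].
\end{equation}

In the SM with exact U-spin, $A_q=\lambda_u^qT+\lambda_t^qP$. The two hadronic
amplitudes include annihilation, rescattering and electroweak penguins, and they
do not depend on $q$. The bound of \cite{Pirjol} is obtained there by
maximizing over $\gamma$ numerically. As we will see, its closed form is
\begin{equation}\label{old}
|\sin\theta|\le\lambda'\sqrt R .
\end{equation}

Now add to the Hamiltonian a term
$\sum_jC_j\,(g_dO_j^d+g_sO_j^s)+{\rm h.c.}$ Here $O_j^d$ is any
$\bar b\to\bar d$ operator, $O_j^s$ is its image under $d\leftrightarrow s$, and
the $C_j$ are complex. The only restriction is that all operators share one
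ratio $\rho=g_d/g_s$. The amplitudes become
\begin{equation}\label{amp}
A_q=\lambda_u^qT+\lambda_t^qP+g_qN,\qquad
\bar A_q=\lambda_u^{q*}T+\lambda_t^{q*}P+g_q^*\bar N .
\end{equation}
Since the operators can have different weak and strong phases, we treat $N$ and
$\bar N$ as independent complex numbers.

The case of most interest is $g_q=\lambda_t^q$, which we call top-aligned. The
neutral-current operators of general minimal flavor violation \cite{KPVZ} and of
minimally broken $U(2)^3$ \cite{U2} have this form, up to terms suppressed by
light quark masses.

Isospin does not protect against this case \cite{BBLS}. For example, let the new
operator be the one whose matrix element is $T$, with coefficient
$z\lambda_t^q$. In every $B\to\pi\pi$ amplitude, $\lambda_u^d$ is then replaced
by $\lambda_u^d+z\lambda_t^d$. The isospin triangles still close, but the angle
obtained from them is $\alpha-\arg(1+z\lambda_t^d/\lambda_u^d)$.

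\vspace{5mm}
{\bf 3.} Let ${\cal C}$ be the circle through the three points
$\rho_i=V_{id}/V_{is}$, $i=u,c,t$. We will prove the following alternative.
{\em If $\rho\notin{\cal C}$, the four amplitudes (\ref{amp}) are completely
arbitrary. If $\rho\in{\cal C}$, they obey exactly one linear relation.}

For two vectors labeled by $q=d,s$, put $[v,w]=v_dw_s-v_sw_d$. The new
amplitudes drop out of
\begin{equation}\label{br}
[A,g]=[\lambda_u,g]\,T+[\lambda_t,g]\,P,\qquad
[\bar A,g^*]=[\lambda_u,g]^*\,T+[\lambda_t,g]^*\,P .
\end{equation}
The determinant of this system for $T$ and $P$ is
$2i\,{\rm Im}([\lambda_u,g][\lambda_t,g]^*)$.

Suppose first that it is nonzero. For any four amplitudes we can solve
(\ref{br}) for $T$ and $P$. The vector $A-\lambda_uT-\lambda_tP$ then has zero
bracket with $g$. It is therefore a multiple of $g$, and this defines $N$. The
same step defines $\bar N$, so there is no constraint. This extends
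reparametrization invariance \cite{BS} from one decay to a U-spin pair.

The determinant vanishes if and only if $x[\lambda_u,g]+y[\lambda_t,g]=0$ for
some real $(x,y)\ne(0,0)$. The vectors $\lambda_u$ and $\lambda_t$ are linearly
independent, since $|[\lambda_u,\lambda_t]|=|V_{ub}V_{cb}V_{tb}|\neq0$. The
condition therefore reads
\begin{equation}\label{circle}
\rho=\frac{x\lambda_u^d+y\lambda_t^d}{x\lambda_u^s+y\lambda_t^s}.
\end{equation}
As $x/y$ runs over the real line and infinity, this M\"obius map traces a circle.
It passes through $\rho_u$ at $y=0$, through $\rho_t$ at $x=0$, and, by
unitarity, through $\rho_c$ at $x=y$. So it is ${\cal C}$. On this circle the
system (\ref{br}) has rank one, which proves the alternative.

CP violation implies that $\rho=0$ is not on ${\cal C}$. This explains why a
weak phase has to be supplied as input when new physics is placed in $b\to s$
transitions only \cite{LMV}.

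We now write the relation explicitly. We leave aside the point $\rho_u$, where
the combination (\ref{br}) does not contain $T$. For $y\neq0$, put
\begin{equation}
Z=1-\rho\,V_{us}/V_{ud}=|Z|e^{-i\omega},\qquad \phi=\gamma-\omega,\qquad
\tilde T=T-(x/y)P .
\end{equation}
Equations (\ref{amp}) and (\ref{circle}) give two triangles with bases of equal
length,
\begin{equation}\label{tri}
A_d-\rho A_s=\lambda_u^dZ\,\tilde T,\qquad
\bar A_d-\rho^*\bar A_s=\lambda_u^{d*}Z^*\,\tilde T .
\end{equation}
Since $\arg(\lambda_u^dZ)=\phi$, eliminating $\tilde T$ leaves
\begin{equation}\label{L}
L_d=L_s,\qquad L_d\equiv e^{-i\phi}A_d-e^{i\phi}\bar A_d,\qquad
L_s\equiv\rho\,e^{-i\phi}A_s-\rho^*e^{i\phi}\bar A_s .
\end{equation}
By (\ref{id}), $|L_d|^2=2\Gamma_d[1-D_d\cos2(\theta-\omega)]$. By the
Cauchy--Schwarz inequality, $|L_s|^2\le4|\rho|^2\Gamma_s$. Hence
\begin{equation}\label{bound}
1-D_d\cos2(\theta-\omega)\le2|\rho|^2R .
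\end{equation}
If $2|\rho|^2R<1$, the cosine is positive and we can drop $D_d$. This gives
$|\sin(\theta-\omega)|\le|\rho|\sqrt R$.

The bound (\ref{bound}) is sharp for every CKM matrix. At fixed $\Gamma_s$, the
quantity $L_s$ takes every value in the disc of radius $2|\rho|\sqrt{\Gamma_s}$.
Any $A_d,\bar A_d$ obeying (\ref{bound}) can thus be completed to a solution of
(\ref{L}). Every such solution has the form (\ref{amp}), because (\ref{L}) is the
only relation.

For $\rho=\rho_c$ we have $|\rho|=\lambda'$, up to relative corrections of order
$\lambda^4$, and $\omega=O(\lambda^6)$. This gives (\ref{old}). It is the curve
found in \cite{Pirjol}: in the notation used there, equality holds for the real
penguin-to-tree ratio $\lambda'^2/\cos\gamma$, and each $R<1/\lambda'^2$ is
reached for some $\gamma$. We see that the old bound survives new physics aligned
with the charm couplings.

For $\rho=\rho_t$, unitarity gives
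$[\lambda_u,\lambda_t]=-[\lambda_u,\lambda_c]$. Since
$Z_i=[\lambda_u,\lambda_i]/(\lambda_u^d\lambda_i^s)$, we get
$Z_t=-(\lambda_c^s/\lambda_t^s)Z_c$. Thus $\omega=\beta_s+O(\lambda^6)$, with
$\beta_s=\arg(-\lambda_t^s/\lambda_c^s)\simeq1.05^\circ$. Writing
$k=|V_{td}/V_{ts}|$, we obtain for $2k^2R<1$
\begin{equation}\label{new}
\boxed{\;|\sin(\theta-\beta_s)|\le k\sqrt R\;}
\end{equation}
This holds in the SM and for all top-aligned new physics, whatever its size, CP
phases or isospin. Its coefficient $k=0.207$ \cite{PDG} is smaller than
$\lambda'=0.231$. We keep to the top-aligned case from now on.

Time-dependent data turn (\ref{L}) into a determination of $\alpha$. We allow a
top-aligned contribution to mixing as well, so that
\begin{equation}
(q/p)_q=e^{-2i\phi_N}\lambda_t^q/\lambda_t^{q*}
\end{equation}
with a common new phase $\phi_N$. The mixing amplitudes are then multiplied by a
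common factor, and $k$ still follows from $\Delta M_d/\Delta M_s$. The measured
phases are $2\alpha_q=\arg[(q/p)_q\bar A_q/A_q]$. They appear in
$S_q=D_q\sin2\alpha_q$ and $A^{\Delta\Gamma}_q=-D_q\cos2\alpha_q$. Define
\begin{equation}
\hat\alpha=\alpha+\omega-\phi_N,\qquad
f_q(\psi)=\sqrt{1-D_q\cos(2\psi-2\alpha_q)} .
\end{equation}
As in the isospin analysis, $\phi_N$ is part of the angle being measured.

From $\alpha=\arg(-\lambda_t^d/\lambda_u^d)$ we have
$e^{2i\phi}=e^{-2i\hat\alpha}(q/p)_d$. Also $\rho_t^*/\rho_t=(q/p)_s/(q/p)_d$.
The identity (\ref{id}) then gives
\begin{equation}\label{mod}
|L_d|=\sqrt{2\Gamma_d}\,f_d(\hat\alpha),\qquad
|L_s|=k\sqrt{2\Gamma_s}\,f_s(\hat\alpha).
\end{equation}
With $h=k\sqrt R$, Eq.~(\ref{L}) therefore implies
\begin{equation}\label{det}
f_d(\hat\alpha)=h\,f_s(\hat\alpha).
\end{equation}
Its square is linear in $\sin2\hat\alpha$ and $\cos2\hat\alpha$, and the
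solutions are
\begin{equation}\label{alpha}
2\hat\alpha=\arg w\pm\arccos\frac{1-h^2}{|w|},\qquad
w=D_de^{2i\alpha_d}-h^2D_se^{2i\alpha_s}.
\end{equation}
Neither mixing phase is needed as input.

No further information on $\hat\alpha$ is contained in the two decays. If
(\ref{det}) holds then $|L_d|=|L_s|$, and an unobservable common rephasing of
$A_s$ and $\bar A_s$ gives $L_d=L_s$. In particular, the SM relation between the
two direct asymmetries is not required.

\vspace{5mm}
{\bf 4.} We next include U-spin breaking. Put $Q=P+N$ and $\bar Q=P+\bar N$, and
use primes for the $B_s$ decay:
\begin{align}
A_d&=\lambda_u^dT+\lambda_t^dQ,&
\bar A_d&=\lambda_u^{d*}T+\lambda_t^{d*}\bar Q,\nonumber\\
A_s&=\lambda_u^sT'+\lambda_t^sQ',&
\bar A_s&=\lambda_u^{s*}T'+\lambda_t^{s*}\bar Q'.\label{broken}
\end{align}
For a pair of complex numbers we use the norm
$\|Q\|^2=(|Q|^2+|\bar Q|^2)/2$.

For the bound from rates, two inequalities can replace the symmetry. Assume only
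\begin{equation}\label{hyp}
\|Q'\|\ge\xi\|Q\|,\qquad |T'|\le\eta|T|,
\end{equation}
with no condition on any phase. Put $\kappa=k/\xi$ and
$\sin\nu=\kappa\lambda'\eta$. We will prove that
\begin{equation}\label{robust}
D_d\cos2\theta\ge\cos2\Theta,\qquad
\Theta=\arcsin(\kappa\sqrt R)+\arcsin(\kappa\lambda'\eta),
\end{equation}
whenever $\Theta$ is defined and less than $\pi/2$, and that this is sharp. For
$\Theta<\pi/4$ it implies $|\theta|\le\Theta$.

Write
\begin{equation}
(e^{-i\gamma}A_d,\;e^{i\gamma}\bar A_d)/\sqrt{\Gamma_d}
=m\,(1,1)+n\,(1,-1)=t\,(1,1)+p,
\end{equation}
where $t=|\lambda_u^d|T/\sqrt{\Gamma_d}$ and
$\|p\|=|\lambda_t^d|\,\|Q\|/\sqrt{\Gamma_d}$. Then $|m|^2+|n|^2=1$ and
$|m|^2-|n|^2=D_d\cos2\theta$. So we may set $|m|=\cos\vartheta$ and
$|n|=\sin\vartheta$, with $0\le\vartheta\le\pi/2$ and
$\cos2\vartheta=D_d\cos2\theta$.

The triangle inequality for the $B_s$ amplitudes gives
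$|\lambda_t^s|\,\|Q'\|\le\sqrt{\Gamma_s}+|\lambda_u^sT'|$. With (\ref{hyp}) this
becomes
\begin{equation}\label{up}
\|p\|\le\kappa\sqrt R+|t|\sin\nu .
\end{equation}
On the other hand,
$\|p\|^2=|m-t|^2+|n|^2\ge(|t|-\cos\vartheta)^2+\sin^2\vartheta$. Projecting on
the unit vector $(\sin\nu,\cos\nu)$ gives
\begin{equation}\label{low}
\|p\|\ge|t|\sin\nu+\sin(\vartheta-\nu).
\end{equation}
Together these give $\sin(\vartheta-\nu)\le\kappa\sqrt R$. Hence
$\vartheta\le\Theta$, which is (\ref{robust}).

For sharpness, take any $A_d,\bar A_d$ with $\vartheta\le\Theta$. Choose $t$ with
the phase of $m$ and with $|t|=\cos\vartheta+\sin\vartheta\tan\nu$. Then
(\ref{low}) is an equality, so (\ref{up}) holds. Set $T'=\eta T$. In $A_s$ and in
$\bar A_s$, take the penguin term opposite in phase to the tree term and of
modulus $\sqrt{\Gamma_s}+|\lambda_u^sT'|$. The rate is then $\Gamma_s$, and
(\ref{up}) is the first condition in (\ref{hyp}).

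For the determination of $\alpha$, parametrize the breaking exactly as
\begin{equation}
Q'=\zeta(Q+\delta),\qquad \bar Q'=\zeta(\bar Q+\bar\delta),\qquad
T'=\tau\zeta T .
\end{equation}
We choose $\zeta=P'/P$. In the SM $\delta=\bar\delta=0$, and $\tau$ is the
double ratio $(T'/P')/(T/P)$. In general $\delta=N'/\zeta-N$ is the product of
the new amplitude and a difference of breaking effects. Put
\begin{equation}
h=\frac{k\sqrt R}{|\zeta|},\qquad
\epsilon=\frac{|\lambda_t^d|\,\|\delta\|}{\sqrt{\Gamma_d}} .
\end{equation}
We will show that, for $|\tau-1|<|Z|/(\lambda'k)\simeq22$,
\begin{equation}\label{rem}
|f_d(\hat\alpha)-h f_s(\hat\alpha)|\le\sqrt2\left[\epsilon+
|\sin\omega|\,\frac{|\tau-1|\,(1+h+\epsilon)}{|Z|-\lambda'k|\tau-1|}\right].
\end{equation}
Thus (\ref{alpha}) continues to hold with the rescaled $h$, up to a small
remainder. The phase of $\zeta$ drops out, and the breaking in the double ratio
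is multiplied by $\sin\beta_s\simeq0.018$.

To prove (\ref{rem}), use $\rho_t\lambda_t^s=\lambda_t^d$ and
$\rho_t\lambda_u^s=(1-Z)\lambda_u^d$. The triangles (\ref{tri}) become
\begin{align}
A_d-\rho_tA_s/\zeta&=\lambda_u^d\,[Z-(\tau-1)(1-Z)]\,T-\lambda_t^d\delta,
\nonumber\\
\bar A_d-\rho_t^*\bar A_s/\zeta&=
\lambda_u^{d*}[Z^*-(\tau-1)(1-Z^*)]\,T-\lambda_t^{d*}\bar\delta .\label{tri2}
\end{align}
Multiply these by $e^{-i\phi}$ and $e^{i\phi}$ respectively, and subtract. Since
$e^{-i\phi}\lambda_u^d=|\lambda_u^d|e^{i\omega}$ and $e^{i\omega}Z$ is real,
\begin{equation}\label{diff}
L_d-L_s/\zeta=-2i\sin\omega\,(\tau-1)|\lambda_u^d|T
-e^{-i\phi}\lambda_t^d\delta+e^{i\phi}\lambda_t^{d*}\bar\delta .
\end{equation}
The last two terms have total modulus at most $2\epsilon\sqrt{\Gamma_d}$. Taking
the norm of (\ref{tri2}), with $|1-Z|=\lambda'k$, gives
\begin{equation}
(|Z|-\lambda'k|\tau-1|)\,|\lambda_u^dT|\le(1+h+\epsilon)\sqrt{\Gamma_d}.
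\end{equation}
Inserting this in (\ref{diff}) and using (\ref{mod}) yields (\ref{rem}).

\vspace{5mm}
{\bf 5.} We illustrate the results by substituting measured values in the
formulas above; no fit is performed. The LHCb results \cite{LHCb20} are
\begin{align}
a_d&=-0.320\pm0.038,& S_d&=-0.672\pm0.034,\nonumber\\
a_s&=0.172\pm0.031,& S_s&=0.139\pm0.032.
\end{align}
The measured $A_s^{\Delta\Gamma}=-0.897\pm0.087$ fixes $\cos2\alpha_s>0$. The
rate ratio of \cite{FJV}, corrected for phase space and the $B_s$ width
difference, corresponds to $R=5.6\pm0.5$.

In the U-spin limit, the bound (\ref{old}) gives $|\theta|\le33.1^\circ$. The
bound (\ref{new}) gives $-28.3^\circ\le\theta\le30.4^\circ$, for a much larger
class of amplitudes. Bounds from other SU(3) partners \cite{Charles} can be
numerically tighter, but they assume the SM and neglect annihilation or
electroweak penguins.

For (\ref{robust}), take $\xi=1$ and $\eta=1.7$. That is, we assume only that the
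penguin is no smaller in $K^+K^-$ than in $\pi^+\pi^-$, and that the tree is at
most 70\% larger. The result is $|\theta|\le34^\circ$, almost the value that
previously required the SM and exact symmetry.

For the determination we set $\phi_N=0$. Factorization suggests
$|\zeta|\simeq1.35$, from the decay constants and form factors quoted in
\cite{FJV}. On the branch $\cos2\alpha_d<0$, the solution of (\ref{alpha}) that
agrees with the CKM fit is given in the second row below.
\begin{center}
\begin{tabular}{l|ccc}
$|\zeta|$ & 1.0 & 1.35 & 1.7\\ \hline
$\alpha$ from $\rho_t$ & $83.8^\circ$ & $92.2^\circ$ & $97.5^\circ$\\
$\gamma$ from $\rho_c$ & $76.7^\circ$ & $65.4^\circ$ & $58.8^\circ$
\end{tabular}
\end{center}
At $|\zeta|=1.35$ there is a second solution near $127^\circ$, and two more for
$\cos2\alpha_d>0$.

The experimental error on $\alpha$ is about $2^\circ$, neglecting correlations.
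Linearizing (\ref{rem}) around the solution limits the remainder to about
$1.7^\circ|\tau-1|+70^\circ\epsilon$. The SM analysis of \cite{FJV} finds a
closely related double ratio with modulus 1.03 and phase $32^\circ$. This
suggests $|\tau-1|\simeq0.6$, and so an error of about $1^\circ$.

The last row shows the corresponding standard determination from the penguin
modulus. It is (\ref{det}) with $k\to\lambda'$, $\hat\alpha\to-\gamma$ and
$2\alpha_q\to2\alpha_q+\phi_q$, for mixing phases $\phi_d=44.4^\circ$ and
$\phi_s=-4.2^\circ$. The same range of $|\zeta|$ moves it by $18^\circ$, against
$14^\circ$ for $\alpha$. The reason is that $f_s$ is nearly stationary at
$\hat\alpha\simeq90^\circ$.

Our conclusions are the following.

(1) The bound (\ref{new}) uses the same two untagged rates as that of
\cite{Pirjol}, together with $|V_{td}/V_{ts}|$ and the small offset $\beta_s$. It
is tighter at the measured $R$, and it is exact and sharp for all top-aligned new
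physics. Equation (\ref{robust}) is the sharp bound when the symmetry is replaced
by the inequalities (\ref{hyp}).

(2) Equation (\ref{alpha}) determines $\alpha$ under the same conditions as
(\ref{new}), with a common new phase allowed in mixing. Comparing it with the
isospin result tests for new $\Delta I=3/2$ amplitudes that the isospin analysis
cannot detect by itself. The two decays give no such result for $\rho$ off the
circle ${\cal C}$.

(3) The modulus $|\zeta|$ remains a first-order U-spin uncertainty and dominates
the error. Within the SM the isospin analysis is therefore still theoretically
cleaner, and its present result $(82.0^{+4.4}_{-3.5})^\circ$ \cite{Belle} cannot
yet be distinguished from the values above. New physics with two different ratios
$\rho$, which includes general new phases in the charged-current operators, is
not covered by (\ref{new}) or (\ref{alpha}).

\end{document}
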